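\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\hm}{\mathbb{H}}
\newcommand{\sub}{\mathbb{S}}
\newcommand{\pu}{\mathbb{P}_U}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\link}{\lhd}
\newcommand{\Lcm}{\mathsf{SemRL_{cm}}}
\newcommand{\Lecm}{\mathsf{SemRL_{ecm}}}

\title{Interpolation, exchange, and omitted finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fussner, Metcalfe, and Santschi showed that the amalgamation property holds for continuum-many non-commutative varieties of idempotent semilinear residuated lattices, but for just sixty commutative ones, and drew the corresponding conclusions about deductive interpolation in substructural logics. We give short, self-contained proofs of both theorems by specifying varieties through the finite algebras they omit. The first theorem comes down to amalgamating totally ordered sets in which some covering pairs are marked. It needs neither infinite words nor a decomposition theorem. For the second, we show that a commutative variety with the amalgamation property is determined by which of nine small algebras it contains.
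\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Maksimova~\cite{Mak77} found that just eight varieties of Heyting algebras have the amalgamation property, and thereby determined the superintuitionistic logics with interpolation. For substructural logics that lack the exchange rule, positive results came much later. The first non-commutative variety of residuated lattices with the amalgamation property is due to Gil-F\'erez, Jipsen, and Metcalfe~\cite{GJM20}, and Fussner and Galatos~\cite{FG2} supplied further examples. All of these are idempotent.

Fussner, Metcalfe, and Santschi~\cite{FMS} then showed that such examples are plentiful. Let $\Lcm$ be the axiomatic extension of the full Lambek calculus whose algebraic semantics is the variety of idempotent semilinear residuated lattices, and let $\Lecm$ be its extension by exchange. The main purpose of this paper is to give a simpler proof of their Theorem~A.

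\begin{mthm}[\cite{FMS}]\label{t:A}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $2^{\aleph_0}$ varieties of idempotent semilinear residuated lattices that have a non-commutative member and the amalgamation property.
\item There are $2^{\aleph_0}$ axiomatic extensions of $\Lcm$ that have the deductive interpolation property and do not derive exchange.
\end{enumerate}
\end{mthm}

The original proof, which is the only one we know of, starts from the algebras that Galatos~\cite{Gal05} attaches to bi-infinite words. It requires continuum-many incomparable minimal words, Galatos' analysis of the varieties they generate, and the decomposition of $^\star$-involutive chains into nested sums from~\cite{FG2}. An argument with uncountable ultrapowers then shows that the nested sums needed as amalgams stay in the variety.

We use none of these. Our algebras are given by totally ordered sets in which some covering pairs are marked as \emph{links}. For a set $X$ of integers, we forbid the connected components of links to have a size in $X$. This condition is first-order. It also survives amalgamation, since an amalgam is obtained by interleaving components and so has no new ones. Finally, $X$ can be read off from the finite members of the resulting variety. (The varieties of~\cite{FMS} are also minimal. Ours are not, and the theorem does not ask for this.)

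Omitting finite algebras also shortens the proof of the companion result.

\begin{mthm}[\cite{FMS}]\label{t:B}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The number of varieties of commutative idempotent semilinear residuated lattices with the amalgamation property is sixty.
\item The number of axiomatic extensions of $\Lecm$ with the deductive interpolation property is sixty.
\end{enumerate}
\end{mthm}

Here one gluing lemma and one induction replace the seven closure rules and the nineteen-case analysis of~\cite{FMS}.

Several ingredients are known, and we prove them only to show that no work is hidden. The description of idempotent residuated chains by Galois connections, and their congruence extension property, are due to Fussner and Galatos~\cite{FG1,FG2}. Our linked chains give particular $^\star$-involutive chains in their sense, and the idea of amalgamating by interleaving comes from~\cite{FG2,FMS}. The passage from chains to varieties is a case of the transfer theorems of~\cite{GL71,MMT14,FM24}; see also the survey~\cite{FS25}. The structure of commutative chains is due to Raftery~\cite{Raf07}, in the form given in~\cite{GJM20}. What we add is the choice of varieties in Section~\ref{s:without} and the reduction to nine algebras in Section~\ref{s:with}.

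Section~\ref{s:amal} fixes terminology and Section~\ref{s:chains} establishes the facts about chains that we need. Theorem~\ref{t:A} is proved in Section~\ref{s:without}. Section~\ref{s:with} is needed only for Theorem~\ref{t:B}.

\section{Amalgamation and interpolation}\label{s:amal}

A \emph{residuated lattice} is an algebra $\m A=(A,\wedge,\vee,\cdot,\ld,/,\ut)$ that is a lattice and a monoid, and in which $xy\le z$, $y\le x\ld z$, and $x\le z/y$ are equivalent. It is \emph{idempotent} if $xx=x$ for all $x$, a \emph{residuated chain} if it is totally ordered, and \emph{semilinear} if it is a subdirect product of residuated chains. We write $\hm$, $\sub$, $\pu$ for closure under homomorphic images, subalgebras, and ultraproducts, and $\vr(\K)$ for the variety generated by $\K$.

A class $\K$ has the \emph{one-sided amalgamation property} if, for all embeddings $i\colon\m A\to\m B$ and $j\colon\m A\to\m C$ between members of $\K$, there are $\m D\in\K$, an embedding $f\colon\m B\to\m D$, and a homomorphism $g\colon\m C\to\m D$ with $fi=gj$. It has the \emph{amalgamation property} if $g$ can always be chosen to be an embedding too. Totally ordered sets have this property:
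\begin{itemize}
\item[(O)] Two total orders that agree on the intersection of their domains extend to a total order on the union.
\end{itemize}
Indeed, in each cut of the intersection, put the remaining elements of the first order before those of the second.

A logic has the \emph{deductive interpolation property} if, whenever $T\vdash\beta$, there is a set of formulas $T'$ in the variables common to $T$ and $\beta$ such that $T\vdash T'$ and $T'\vdash\beta$. The following standard facts reduce part (ii) of each theorem to part (i).

\begin{prop}[{see \cite{GJKO07} and \cite[Theorem~22]{MMT14}}]\label{p:bridge}
The axiomatic extensions of $\Lcm$ correspond bijectively to the varieties of idempotent semilinear residuated lattices, and an extension derives exchange if and only if its variety is commutative. If the variety has the amalgamation property, then the extension has the deductive interpolation property. For commutative varieties, which have the congruence extension property, the converse also holds.
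\end{prop}

We use J\'onsson's Lemma in the following form. A congruence is \emph{meet-irreducible} if it is not the intersection of two strictly larger congruences.

\begin{lemma}[\cite{Jon67}]\label{l:jonsson}
Let $\m A$ be a subalgebra of a product $\prod_{t\in T}\m C_t$ of residuated lattices, with $T\ne\emptyset$, and let $\Theta$ be a meet-irreducible congruence of $\m A$. Then for some ultrafilter $U$ on $T$, the kernel of the natural map $\m A\to\prod_{t\in T}\m C_t/U$ is contained in $\Theta$.
\end{lemma}

\begin{proof}
For $S\subseteq T$, let $\Phi_S$ be the congruence of agreement on $S$, so that $\Phi_{S\cup S'}=\Phi_S\cap\Phi_{S'}$. As $\m A$ has a lattice reduct, it is congruence distributive. Hence the sets $S$ with $\Phi_S\not\subseteq\Theta$ are closed under binary unions, as well as under subsets, and $T$ is not among them. Let $U$ be an ultrafilter containing none of these sets.
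\end{proof}

\section{Idempotent residuated chains}\label{s:chains}

Put $x^r:=x\ld\ut$ and $x^\ell:=\ut/x$. In any residuated lattice,
\begin{equation}\label{e:galois}
y\le x^r\iff x\le y^\ell,\qquad\text{and}\qquad \ut^r=\ut^\ell=\ut.
\end{equation}
Any two maps satisfying \eqref{e:galois} are order-reversing. In an idempotent residuated chain, they determine the operations.

\begin{lemma}[cf.~\cite{FG2}]\label{l:ops}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every idempotent residuated chain,
\begin{equation}\label{e:ops}
\begin{gathered}
xy=\begin{cases}x\wedge y&\text{if }y\le x^r\\ x\vee y&\text{otherwise,}\end{cases}\\
x\ld z=\begin{cases}x^r\vee z&\text{if }x\le z\\ x^r\wedge z&\text{otherwise,}\end{cases}\qquad
z/x=\begin{cases}x^\ell\vee z&\text{if }x\le z\\ x^\ell\wedge z&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
\item Let a totally ordered set carry an element $\ut$ and maps $^\ell,{}^r$ satisfying \eqref{e:galois}, with no element strictly between $x^\ell$ and $x^r$ for any $x$. Then \eqref{e:ops} defines an idempotent residuated chain in which $x\ld\ut=x^r$ and $\ut/x=x^\ell$.
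\end{enumerate}
\end{lemma}

\begin{proof}
Assume \eqref{e:galois} and let the product be as in \eqref{e:ops}. If $x\le z$, then $xy\le z$ exactly when $y\le x^r$ or $y\le z$. If $z<x$, then $xy\le z$ exactly when $y\le x^r$ and $y\le z$. Since exchanging $^\ell$ and $^r$ reverses the product, it follows that the product has the two residuals displayed in \eqref{e:ops}.

(i) It remains to identify the product. Idempotence gives $x\wedge y\le xy\le x\vee y$. If $xy\le\ut$, then $xy=x(xy)\le x$ and $xy=(xy)y\le y$. If $xy>\ut$, these inequalities are reversed.

(ii) By \eqref{e:galois}, each of $\ut\le x^r$ and $\ut\le x^\ell$ is equivalent to $x\le\ut$. So $\ut$ is a unit, $x\ld\ut=x^r$, and $\ut/x=x^\ell$, and only associativity remains. As $xy\in\{x,y\}$, it suffices that the relations $xy=x$ and $xy=y$ be transitive, and by symmetry we consider the first. The set $J(x):=\{y\mid xy=x\}$ is $[x,x^r]$ if $x\le\ut$, and $(x^r,x]$ if $x>\ut$. We must show that $y\in J(x)$ implies $J(y)\subseteq J(x)$. This is clear if $x,y\le\ut$ or $x,y>\ut$. If $x\le\ut<y\le x^r$, then every $z>y^r$ satisfies $z\ge y^\ell\ge x$, so $(y^r,y]\subseteq[x,x^r]$. If $x^r<y\le\ut<x$, then $y^\ell<x$, whence $y^r\le x$ and $[y,y^r]\subseteq(x^r,x]$.
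\end{proof}

Thus the subalgebras of an idempotent residuated chain are the subsets that contain $\ut$ and are closed under $^\ell$ and $^r$. Likewise, a strictly increasing map between such chains is an embedding if it preserves $\ut$, $^\ell$, and $^r$.

\begin{lemma}[cf.~\cite{FG1}]\label{l:con}
The congruences of an idempotent residuated chain are exactly the relations that collapse a convex subalgebra to a point and identify nothing else. They are totally ordered by inclusion, and every congruence of a subalgebra extends to the whole chain.
\end{lemma}

\begin{proof}
Congruence classes are convex, and the class of $\ut$ is a subalgebra. If $x<y$ are congruent, then so are $y\ld x=y^r\wedge x$ and $x\ld x=x^r\vee x$. Both $x$ and $\ut$ lie between these two elements, so $x$ is congruent to $\ut$.

Conversely, let $M$ be a convex subalgebra, $x\notin M$, and $y\in M$. Then $x$ lies above all of $y,y^\ell,y^r$ or below all of them, so \eqref{e:galois} and \eqref{e:ops} give
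\[
xy=yx=y\ld x=x/y=x,\qquad x\ld y=x^r,\qquad y/x=x^\ell.
\]
These values do not depend on $y$, and $M$ is convex, so collapsing $M$ is a congruence.

If $M,M'$ were convex subalgebras with $x\in M'\setminus M$ and $y\in M\setminus M'$, the display would give $x=xy=y$, which is absurd. Finally, let $M$ be a convex subalgebra of a subalgebra $\m A$. Its convex hull in the whole chain meets $A$ in $M$, and is a subalgebra because $^\ell$ and $^r$ reverse the order.
\end{proof}

\begin{prop}[cf.~\cite{MMT14,FM24}]\label{p:transfer}
Let $\K$ be a non-empty class of idempotent residuated chains closed under $\hm$, $\sub$, and $\pu$. Then $\vr(\K)$ is idempotent and semilinear, and $\K$ is the class of its totally ordered members. If $\K$ has the one-sided amalgamation property, then $\vr(\K)$ has the amalgamation property.
\end{prop}

\begin{proof}
If a member of $\vr(\K)$ is subdirectly irreducible or totally ordered, its least congruence is meet-irreducible (in the second case by Lemma~\ref{l:con}). So it lies in $\hm\sub\pu(\K)=\K$ by Lemma~\ref{l:jonsson}. This proves the first claim.

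Now let $\m A$ be a common subalgebra of $\m B,\m C\in\vr(\K)$, and let $b\neq b'$ in $B$. Choose a homomorphism $f\colon\m B\to\m B'\in\K$ with $f(b)\ne f(b')$. The kernel $\Theta$ of $f$ on $A$ is meet-irreducible by Lemma~\ref{l:con}. Since $\m C$ embeds into a product of members of $\K$, Lemma~\ref{l:jonsson} yields a homomorphism $g\colon\m C\to\m C'\in\K$ whose kernel on $A$ is contained in $\Theta$. Extend the congruence that $\Theta$ induces on $g[A]$ to $\m C'$ and factor it out; we may then assume that this kernel equals $\Theta$. Now $\m A/\Theta$ embeds into both $\m B'$ and $\m C'$. One-sided amalgamation gives homomorphisms from $\m B$ and $\m C$ to a member of $\K$ that agree on $A$, the first of which separates $b$ and $b'$. Do this for every pair of distinct elements of $B$, and symmetrically of $C$. The product of the resulting algebras is an amalgam.
\end{proof}

\section{Logics without exchange}\label{s:without}

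A \emph{linked chain} is a totally ordered set $L$ with an order-reversing involution $x\mapsto-x$, an element $\ut=-\ut$, and a relation $\link$ such that $i\link j$ implies that $\ut<i$ and $j$ covers $i$. The pairs $i\link j$ are its \emph{links}. Its \emph{components} are the connected components of the graph of links on $\{x\in L\mid x>\ut\}$. Each component is an interval.

Put $x^\ell=x^r=-x$, except that for every link $i\link j$ we put
\[
(-i)^r=j\qquad\text{and}\qquad j^\ell=-i.
\]
Then $y\le x^r$ and $x\le y^\ell$ both say that either $y\le-x$ or $(x,y)=(-i,j)$ for some link $i\link j$. Also $\ut^\ell=\ut^r=\ut$, and $x^\ell,x^r$ are always equal or adjacent. So Lemma~\ref{l:ops}(ii) gives an idempotent residuated chain $\m A(L)$. It determines $L$, since
\begin{equation}\label{e:recover}
-x=x^\ell\wedge x^r\qquad\text{and}\qquad i\link j\iff \ut<i<j=(-i)^r.
\end{equation}
It follows that a subalgebra of $\m A(L)$ consists of $\ut$, a union of components, and the negatives of these components, and that every such set is a subalgebra.

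For $X\subseteq\{3,4,5,\dots\}$, let $\K_X$ be the class of algebras $\m A(L)$ such that no component of $L$ has its size in $X$. Note that infinite components are always permitted.

\begin{lemma}\label{l:closed}
$\K_X$ is closed under $\hm$, $\sub$, and $\pu$.
\end{lemma}

\begin{proof}
Closure under $\sub$ follows from the description of subalgebras. By Lemma~\ref{l:con}, a quotient of $\m A(L)$ collapses a convex subalgebra $M$. The set $(L\setminus M)\cup\{\ut\}$ is a subalgebra that meets every congruence class exactly once, so it is isomorphic to the quotient. This gives closure under $\hm$. Finally, being a linked chain and having no component of a given finite size are first-order properties, and the operations of $\m A(L)$ are uniformly first-order definable in $L$. So closure under $\pu$ follows from \L o\'s's Theorem.
\end{proof}

\begin{lemma}\label{l:ap}
$\K_X$ has the amalgamation property.
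\end{lemma}

\begin{proof}
Let $\m A(L_1),\m A(L_2)\in\K_X$ have a common subalgebra, which we may assume to be $L_1\cap L_2$. By \eqref{e:recover}, the components in this subalgebra are the same in $L_1$ as in $L_2$. Being intervals, the components of $L_1$ are totally ordered, as are those of $L_2$, and the two orders agree on the shared components. By (O), they extend to a total order on all of these components. Concatenate the components in this order above $\ut$, and order their negatives by reflection. Every link is still a covering pair, so $L:=L_1\cup L_2$ becomes a linked chain whose components are just those of $L_1$ and $L_2$. Thus $\m A(L)\in\K_X$, and it contains $\m A(L_1)$ and $\m A(L_2)$ as subalgebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Lemmas~\ref{l:closed} and~\ref{l:ap} and Proposition~\ref{p:transfer}, $\vr(\K_X)$ is a variety of idempotent semilinear residuated lattices with the amalgamation property, and its totally ordered members form the class $\K_X$. Let $\m F_n$ be the algebra of the linked chain $\{-n,\dots,n\}$ with links $1\link2\link\dots\link n$. By \eqref{e:recover},
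\[
\m F_n\in\vr(\K_X)\iff\m F_n\in\K_X\iff n\notin X.
\]
So distinct sets $X$ give distinct varieties. Each of them contains $\m F_2$, in which $(-1)\cdot2=-1$ but $2\cdot(-1)=2$. Since a countable language admits at most $2^{\aleph_0}$ varieties, this proves (i). Part (ii) follows by Proposition~\ref{p:bridge}.
\end{proof}

\section{Logics with exchange}\label{s:with}

In this section, \emph{chain} means commutative idempotent residuated chain, and \emph{variety} means variety of commutative idempotent semilinear residuated lattices. Elements above $\ut$ are called \emph{positive} and those below $\ut$ \emph{negative}.

We first recall the structure of chains~\cite{Raf07,GJM20}. Write $x'$ for $x^\ell=x^r$. By \eqref{e:galois}, $x\mapsto x''$ is a closure operator and $x'''=x'$. Its fixed points form the \emph{skeleton}, on which $'$ is an order-reversing involution fixing $\ut$. The \emph{block} of a skeleton element $s$ is the interval $\{x\mid x''=s\}$. It has greatest element $s$, and its other elements form the \emph{tail} of $s$. Conversely, take any totally ordered set with an order-reversing involution $'$ fixing an element $\ut$. Insert a totally ordered tail immediately below each element $s$, and put $x'=s'$ on that tail. Then \eqref{e:galois} holds, so Lemma~\ref{l:ops}(ii) gives a chain.

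We define nine \emph{test chains}, where $i\in\{1,2\}$.
\begin{itemize}
\item $\m S_i$ has $i$ positive skeleton elements, and all its tails are empty.
\item $\m G_i$ has skeleton $\{\ut\}$, and the tail of $\ut$ has size $i$.
\item $\m N_i$, $\m P_i$, and $\m E$ have skeleton $s'<\ut<s$ and a single non-empty tail. In $\m N_i$ this is the tail of $s'$ and has size $i$; in $\m P_i$ it is the tail of $s$ and has size $i$; in $\m E$ it is the tail of $\ut$ and has size $1$.
\end{itemize}
A \emph{type} is a tuple $\tau=(k,m,n,p,t)\in\{0,1,\infty\}^4\times\{0,1\}$. It \emph{allows} $\m S_i$ if $i\le k$, $\m N_i$ if $i\le m$, $\m P_i$ if $i\le n$, $\m G_i$ if $i\le p$, and $\m E$ if $t=1$. Each test chain with index $1$ embeds into its counterpart with index $2$. So the test chains in a variety are exactly those allowed by a unique type, the \emph{type of the variety}.

Let $\K(\tau)$ be the class of chains into which no test chain embeds unless $\tau$ allows it. Reading $\infty$ as no bound, a chain is in $\K(\tau)$ exactly when:
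\begin{itemize}
\item it has at most $k$ positive skeleton elements;
\item the tails of negative skeleton elements, of positive skeleton elements, and of $\ut$ have size at most $m$, $n$, and $p$, respectively;
\item if $t=0$, then its skeleton is $\{\ut\}$ or the tail of $\ut$ is empty.
\end{itemize}
Call $\tau$ \emph{coherent} if it satisfies the following conditions:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item if $k=0$, then $m=n=t=0$;
\item $m\le p$ and $t\le p$;
\item if $k=\infty$ and $m>0$, then $t=1$.
\end{enumerate}

\begin{lemma}\label{l:suff}
If $\tau$ is coherent, then $\vr(\K(\tau))$ has type $\tau$ and has the amalgamation property.
\end{lemma}

\begin{proof}
By (C1) and (C2), every test chain allowed by $\tau$ lies in $\K(\tau)$. So it suffices to verify the hypotheses of Proposition~\ref{p:transfer}. Omitting a finite subalgebra is a universal first-order condition, which gives closure under $\sub$ and $\pu$.

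For $\hm$, collapse a convex subalgebra $M$ of $\m A\in\K(\tau)$. If $x''\notin M$, then $x,x'\notin M$, so the blocks of skeleton elements outside $M$ are unchanged. The new tail of $\ut$ consists of the $x\notin M$ with $x''\in M$. Such an $x$ lies below $M$, so $x''$ is the least skeleton element $s$ of $M$. Thus the new tail of $\ut$ is part of the old tail of some $s\le\ut$, and has size at most $\max(m,p)=p$. Suppose that it is non-empty and that the new skeleton is not $\{\ut\}$; we need $t=1$. If $s=\ut$, this holds because $\m A\in\K(\tau)$. If $s<\ut$, then $m>0$, and $\m A$ has a second negative skeleton element outside $M$, so $k=\infty$ and (C3) applies.

For one-sided amalgamation, let $\m A$ be a common subalgebra of $\m B,\m C\in\K(\tau)$. If $\m A$ is trivial, map $\m B$ identically to itself and all of $\m C$ to $\ut$. Otherwise, note that totally ordered sets of size at most $\kappa\in\{0,1,\infty\}$ can be amalgamated within the same bound. This is trivial for $\kappa\le1$ and is (O) for $\kappa=\infty$. Amalgamate in this way the positive parts of the two skeletons, adding no further elements, and reflect to obtain a skeleton. For each element of it, amalgamate its tails in $\m B$ and $\m C$ over its tail in $\m A$, where a tail counts as empty if the element is absent. This gives an amalgam $\m D$ that respects the bounds $k,m,n,p$. Suppose that $t=0$. If the skeleton of $\m A$ is not $\{\ut\}$, then the tail of $\ut$ is empty in $\m B$ and $\m C$, and so in $\m D$. Otherwise the tail of $\ut$ in $\m A$ is non-empty, so $\m B$, $\m C$, and $\m D$ all have skeleton $\{\ut\}$. In either case, $\m D\in\K(\tau)$.
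\end{proof}

For the converse we use the following lemma, which generalizes the individual amalgamation arguments of~\cite[Section~5]{FMS}.

\begin{lemma}\label{l:glue}
Let $\V$ be a variety with the amalgamation property. Let a finite chain $\m D$ be the union of subalgebras $\m B,\m C\in\V$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item any two consecutive elements of the skeleton of $\m D$, or of a block of $\m D$, lie together in $B$ or together in $C$;
\item $\ut$ has a lower cover $c$ in $\m C$, and $c\in B$.
\end{enumerate}
Then $\m D\in\V$.
\end{lemma}

\begin{proof}
Amalgamate $\m B$ and $\m C$ over $B\cap C$ in $\V$, and embed the amalgam into a product of chains in $\V$. The congruences of $\m B$ form a finite totally ordered set, so some projection is injective on $B$. We obtain an embedding $f$ of $\m B$ and a homomorphism $g$ of $\m C$ into a single chain in $\V$, agreeing on $B\cap C$. By (b), $g(c)\ne\ut$. So the convex subalgebra $g^{-1}(\ut)$ has no negative elements, hence no positive ones, and $g$ is injective by Lemma~\ref{l:con}.

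The map $h:=f\cup g$ preserves $\ut$ and $'$. By (a), it is strictly increasing on the skeleton and on each block. If $x<y$ lie in different blocks, then $h(x)''=h(x'')<h(y'')=h(y)''$, so $h(x)<h(y)$. Hence $h$ is an embedding.
\end{proof}

\begin{lemma}\label{l:nec}
If a variety $\V$ of type $\tau$ has the amalgamation property, then $\V=\vr(\K(\tau))$ and $\tau$ is coherent.
\end{lemma}

\begin{proof}
Every chain in $\V$ lies in $\K(\tau)$, so $\V\subseteq\vr(\K(\tau))$. The subalgebra of a chain generated by a set $Y$ is $Y\cup Y'\cup Y''\cup\{\ut\}$, which is finite if $Y$ is. So for the reverse inclusion it suffices to show, by induction on size, that every finite $\m D\in\K(\tau)$ lies in $\V$. This is clear if $\m D$ is trivial or a test chain. Otherwise we find proper subalgebras $\m B,\m C$ to which Lemma~\ref{l:glue} applies.

Suppose first that some $s\ne\ut$ has a non-empty tail $T$. If $D\ne T\cup\{s,s',\ut\}$, take $B=D\setminus T$ and $C=T\cup\{s,s',\ut\}$. If $D=T\cup\{s,s',\ut\}$, then $|T|\ge3$; obtain $B$ by deleting the least element of $T$, and $C$ by deleting the greatest. In both cases (a) is immediate, and (b) holds with $c=s\wedge s'$.

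Suppose now that all tails other than that of $\ut$ are empty. Then $\m D$ has at least three negative elements, since otherwise it would be trivial or one of $\m S_1,\m S_2,\m G_1,\m G_2,\m E$. Obtain $B$ by deleting the least negative element $x$, and $C$ by deleting the greatest negative element $y$, where a skeleton element $z$ is always deleted together with $z'$. If $x$ is in the skeleton and $y$ is not, then $C$ contains the skeleton and $B$ contains the block of $\ut$. Otherwise the negative elements lie all in the skeleton or all in the tail of $\ut$, and a third one separates $x$ from $y$. Either way, (a) holds. The lower cover of $\ut$ in $\m C$ is the second greatest negative element of $\m D$, which is not $x$, so (b) holds as well.

It remains to check coherence. Condition (C1) holds because $\m S_1$ embeds into $\m N_1$, $\m P_1$, and $\m E$. Condition (C2) holds because $\m G_i$ is a quotient of $\m N_i$ and $\m G_1$ embeds into $\m E$. For (C3), let $k=\infty$ and $m>0$, and give the greater negative element $s$ of $\m S_2$ a one-element tail. The resulting chain lies in $\K(\tau)\subseteq\V$, and collapsing $\{s,\ut,s'\}$ yields $\m E$. So $t=1$.
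\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Lemmas~\ref{l:suff} and~\ref{l:nec}, the varieties with the amalgamation property correspond bijectively to the coherent types. There are three such types with $k=0$. For $k\ne0$, there are three choices of $n$, and the number of choices of $(m,p)$ is $6$, $5$, $3$, and $5$ for $(k,t)=(1,0)$, $(1,1)$, $(\infty,0)$, and $(\infty,1)$, respectively. The total is $3+3(6+5+3+5)=60$, which proves (i). Part (ii) follows by Proposition~\ref{p:bridge}.
\end{proof}

\end{document}
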